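\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\newcommand{\m}{\mathfrak m}
\newcommand{\pic}{{\rm Pic}}
\newcommand{\eca}{{\rm ECa}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\di}{div}

\title[The topological bound for normal reduction numbers]{A short proof of the topological bound for normal reduction numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, normal reduction number, arithmetic genus, line bundles, Serre duality, Abel map}
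\subjclass[2020]{Primary 14J17, 32S25; Secondary 13B22, 14B05}

\begin{abstract}
Let $Z$ be an effective exceptional cycle on a resolution of a normal surface singularity, and $\cL$ a base point free line bundle on $Z$. For rational homology sphere links, Nagy, N\'emethi and Okuma proved that $h^1(Z,\cL^n)$ is constant for $n\geq 1-\min_{0<l\leq Z}\chi(l)$. Consequently the normal reduction number is at most the arithmetic genus plus one. We derive this theorem, for every link, from Serre duality and one strictly increasing chain of spaces of sections. A similar chain gives their bound for the iterated Abel maps.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complex normal surface singularity $(X,o)$, with a resolution $\tX\to X$ and exceptional curve $E=\bigcup_vE_v$. The purpose of this note is to give a short and elementary proof of the theorem of Nagy, N\'emethi and Okuma \cite{NNO} which bounds the normal reduction number of $\cO_{X,o}$ in terms of the resolution graph.

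\subsection{The invariants of the local ring}
Denote by $\m$ the maximal ideal of $\cO_{X,o}$, and by a bar the integral closure of an ideal. Let $I=\bar I$ be $\m$--primary and let $Q\subset I$ be a minimal reduction. Thus $Q$ has two generators, and $I^{r+1}=QI^r$ for some $r$ (see \cite{HS}). The {\it normal reduction numbers} of $I$ and of $(X,o)$ are
$$\bar r(I)=\min\{r\geq 1\,:\,\overline{I^{n+1}}=Q\,\overline{I^n}\ \text{ for all } n\geq r\},\qquad \bar r(X,o)=\max_I\,\bar r(I).$$
They are at most $p_g+1$, where $p_g=h^1(\cO_{\tX})$ is the geometric genus \cite[\S 2]{OWY19}. Since $p_g$ depends on the analytic structure, one would like to replace it by a topological invariant, cf. \cite[Problem 3.13]{O19}.

\subsection{The invariants of the resolution}
For a cycle $l>0$ supported on $E$, the integer $\chi(l)=h^0(\cO_l)-h^1(\cO_l)$ is determined by the graph, by the Riemann--Roch theorem. For $Z>0$ we set
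$$b(Z)=1-\min_{0<l\leq Z}\chi(l),\qquad p_a=1-\min_{l>0}\chi(l).$$
The second number is the {\it arithmetic genus} of Wagreich \cite{Wa70}. Note that $0\leq b(Z)\leq p_a$.

Let $l'\in H^2(\tX,\mathbb Z)$ be a Chern class with $(l',E_v)\geq0$ for all $v$. If $Z=\sum_vm_vE_v$, we write
$$Z_0=\sum_{(l',E_v)=0}m_vE_v$$
for its {\it degree zero part}. The same notation is used when a line bundle on $Z$ is given instead of $l'$. Two sequences are studied in \cite{NNO}. One is $h^1(Z,\cL^n)$, for a base point free $\cL\in\pic(Z)$. The other is $\dim\im c^{nl'}(Z)$, where $c^{l'}(Z):\eca^{l'}(Z)\to\pic^{l'}(Z)$ is the Abel map $D\mapsto\cO_Z(D)$ on the effective Cartier divisors of $Z$ with Chern class $l'$. The first $n\geq 0$ for which the terms of index $n$ and $n+1$ agree is called $n_0(Z,\cL)$, respectively $n_0'(Z,l')$.

\subsection{The results}
The main statement is Theorem B of \cite{NNO}, in its precise form \cite[Theorem 4.3.1]{NNO}. There the link is assumed to be a rational homology sphere; here it is arbitrary.

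\vspace{1mm}

\noindent{\bf Theorem I.} {\it If $Z>0$ and $\cL\in\pic(Z)$ is base point free, then
$$h^1(Z,\cL^n)=h^1(\cO_{Z_0})\quad\text{for all } n\geq b(Z).$$
Consequently $n_0(Z,\cL)\leq b(Z)$, and $\bar r(X,o)\leq p_a+1=2-\min_{l>0}\chi(l)$.}

\vspace{1mm}

If the equality fails for some $n$, then duality produces a cycle $0<C\leq Z$ with
$$h^0(\cO_C)<h^0(C,\cL)<\cdots<h^0(C,\cL^n)\leq h^1(\cO_C),$$
and so $n\leq-\chi(C)<b(Z)$. This is the whole argument; the details are in section \ref{s:main}.

The last two sections, which are not needed for Theorem I, recover Theorems C and A of \cite{NNO}, in this order.

\vspace{1mm}

\noindent{\bf Theorem II.} {\it If the link is a rational homology sphere and $Z\geq E$, then $n_0'(Z,l')\leq b(Z)$.}

\vspace{1mm}

\noindent{\bf Theorem III.} {\it If all $E_v$ are rational, then every integer $0\leq q\leq p_g$ equals $h^1(\cO_{\tX}(-l))$ for some resolution $\tX$ and some cycle $l>0$ with $\cO_{\tX}(-l)$ base point free.}

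\subsection{Comparison with the earlier proofs}
The proof of Theorem I in \cite{NNO} relies on the theory of Abel maps of \cite{NN}. From there it takes the limit of $h^1(Z,\cL^n)$, and the description of $H^1(Z,\cL^n)^*$ by 2--forms whose Leray residues along transversal cuts have no poles. By moving the cuts it obtains a lower bound for a difference $h^1(\cO_{Z'})-h^1(\cO_{Z'-E_u})$. An analysis of fixed components then bounds the same difference from above.

The closest earlier argument is the second proof of $\bar r\leq p_a+1$, due to Okuma, Watanabe and Yoshida \cite[Theorem 1.3 and \S\S 3--4]{OWY25}. It already covers all links, and all characteristics. They contract the curves of degree zero by a map $f:\tX\to Y$, and reduce the claim by the Leray spectral sequence to a vanishing on the singular surface $Y$. They construct a pull--back $f^+W$ for Weil divisors $W$ on $Y$ and prove $\chi(W)\geq\chi(f^+W)$. The `automatic adjunction' of Catanese, Franciosi, Hulek and Reid \cite[Lemma 2.4]{CFHR} then gives an inequality of degrees, and the remaining case of degree one is excluded separately. That paper also obtains finer bounds depending on degrees, but its theorem concerns $\tX$ rather than a fixed cycle $Z$.

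We use automatic adjunction too, in an easy case which is proved below (Lemma \ref{lem:adj}). The simplification comes from applying it on $Z$ itself, relative to $Z_0$, and then counting sections instead of degrees. This removes the residues, the moving cuts, the contraction, the comparison of Euler characteristics and the case distinction. The limit $h^1(\cO_{Z_0})$ is obtained along the way. The count is the classical one behind Clifford's theorem; for versions of that theorem on non--reduced curves see \cite[\S 2]{Lg} and \cite{FT}.

In Theorem III the blow ups are those of \cite[\S 3]{NNO}, and only the bookkeeping is different.

\section{Preliminaries}

Throughout, $X$ is a small contractible Stein representative, and $\phi:\tX\to X$ is a resolution. A cycle $C>0$ is regarded as a projective curve with $\cO_C=\cO_{\tX}/\cO_{\tX}(-C)$. All cohomology groups of the zero cycle are zero.

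\subsection{Regular sections}\label{ss:reg}
A section of a line bundle on $C$ is {\it regular} if its restriction to each $E_v\leq C$ is non--zero, that is, if it has finitely many zeros. Multiplication by a regular section is injective on any line bundle. Indeed, the local rings of $\tX$ are factorial, and the section is locally represented by a function coprime to the equation of $C$.

\subsection{Serre duality}
The dualizing sheaf of $C$ is the line bundle $\omega_C=\Omega^2_{\tX}(C)/\Omega^2_{\tX}$ on $C$ (see e.g. \cite[Chapter II]{BHPV}). For $\cM\in\pic(Z)$ and $0\leq C\leq Z$ we thus have
\begin{equation}\label{eq:serre}
V_C(\cM):=H^0(C,\omega_C\otimes\cM^{-1})\simeq H^1(C,\cM)^*.
\end{equation}
The sheaves $\omega_C$ are subsheaves of $\omega_Z$ which grow with $C$. Hence the spaces $V_C(\cM)$ are subspaces of $V_Z(\cM)$ which grow with $C$. For $E_v\leq C$, the exact sequence $0\to\omega_{C-E_v}\to\omega_C\to\omega_C|_{E_v}\to0$ gives
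\begin{equation}\label{eq:ker}
V_{C-E_v}(\cM)=\{s\in V_C(\cM)\,:\,s|_{E_v}=0\}.
\end{equation}

\section{The bound for $n\mapsto h^1(Z,\cL^n)$}\label{s:main}

\subsection{} We begin with the case of \cite[Lemma 2.4]{CFHR} that we need.

\begin{lemma}\label{lem:adj}
Let $\cM\in\pic(Z)$ and $0\leq Z'\leq Z$. If $h^1(Z,\cM)\neq h^1(Z',\cM)$, then there is a cycle $0<C\leq Z$ with $C\not\leq Z'$ such that $\omega_C\otimes\cM^{-1}$ has a regular section.
\end{lemma}

\begin{proof}
By \eqref{eq:serre} there is an $s\in V_Z(\cM)\setminus V_{Z'}(\cM)$. Take a minimal $C\leq Z$ with $s\in V_C(\cM)$. Then $C\not\leq Z'$, and $s$ is regular on $C$ by \eqref{eq:ker}.
\end{proof}

\begin{theorem}\label{th:main}
If $\cL\in\pic(Z)$ is base point free, then $h^1(Z,\cL^n)=h^1(\cO_{Z_0})$ for all $n\geq b(Z)$.
\end{theorem}

\begin{proof}
A general section $t$ of $\cL$ is regular. It has a zero on $E_v$ exactly when $\deg\cL|_{E_v}>0$. In particular it trivializes $\cL$ on $Z_0$.

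Suppose that $h^1(Z,\cL^n)\neq h^1(\cO_{Z_0})$ for some $n\geq0$. Lemma \ref{lem:adj} gives a cycle $0<C\leq Z$ with $C\not\leq Z_0$, and a regular section $s$ of $\omega_C\otimes\cL^{-n}$. By \ref{ss:reg} the maps
\begin{equation}\label{eq:chain}
H^0(\cO_C)\xrightarrow{\ t\ }H^0(C,\cL)\xrightarrow{\ t\ }\cdots\xrightarrow{\ t\ }H^0(C,\cL^n)\xrightarrow{\ s\ }H^0(\omega_C)
\end{equation}
are injective. As $C\not\leq Z_0$, the section $t$ vanishes at some point of $C$. Every power of $\cL$ has a section which does not vanish there, so none of the $n$ maps $t$ is onto. Therefore
$$h^0(\cO_C)+n\leq h^0(\omega_C)=h^1(\cO_C),$$
that is, $n\leq-\chi(C)<b(Z)$.
\end{proof}

\subsection{} The passage from line bundles to ideals is standard, cf. \cite[\S 2]{OWY19}. We include it to complete the proof of Theorem I.

\begin{corollary}\label{cor:r}
One has $\bar r(X,o)\leq p_a+1$.
\end{corollary}

\begin{proof}
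Given $I$ and $Q$, choose a resolution on which $\cL=I\cO_{\tX}$ is invertible. Then $\cL$ is base point free and $\overline{I^n}=(\phi_*\cL^n)_o$ \cite[\S 6]{Li}. By the theorem on formal functions, $h^1(\tX,\cL^n)=h^1(Z,\cL^n)$ for fixed $n$ and $Z\gg0$. Since $b(Z)\leq p_a$, Theorem \ref{th:main} shows that $q_n=h^1(\tX,\cL^n)$ satisfies $q_n=q_{n+1}$ for all $n\geq p_a$.

The relation $I^{r+1}=QI^r$ implies $Q\cO_{\tX}=\cL$. So the two generators of $Q$ define an exact Koszul sequence
$$0\to\cL^{n-1}\to\cL^n\oplus\cL^n\to\cL^{n+1}\to0.$$
Apply $\phi_*$. As $R^2\phi_*=0$, the long exact sequence gives
$$\dim\big(\,\overline{I^{n+1}}/Q\,\overline{I^n}\,\big)=q_{n-1}-2q_n+q_{n+1},$$
which is zero for $n\geq p_a+1$.
\end{proof}

\begin{remark}
No vanishing theorem and no Bertini theorem has been used. The proofs above therefore work over any algebraically closed field, as in the setting of \cite{OWY25}.
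\end{remark}

\begin{example}
Let $Z=E$ be a smooth hyperelliptic curve of genus $g$, and let $\cL$ be its $g^1_2$. Then $b(Z)=g$ and $h^1(Z,\cL^n)=\max\{g-n,0\}$, so the bound in Theorem \ref{th:main} is attained. For $n=g-1$ the spaces in \eqref{eq:chain} have dimensions $1,2,\ldots,g,g$.
\end{example}

\section{The bound for $n\mapsto\dim\im c^{nl'}(Z)$}\label{s:abel}

\subsection{} In this section, as in \cite{NN,NNO}, the resolution is good, the link is a rational homology sphere, and $Z\geq E$. We fix $l'$ with $(l',E_v)\geq0$ for all $v$. We need only the basic properties of the Abel map \cite[Lemma 3.1.7 and Theorem 3.1.10]{NN}. It is algebraic, its source $\eca^{l'}(Z)$ is irreducible of dimension $(l',Z)$, and its fiber over a point $\cM$ of the image has dimension $(l',Z)+h^1(Z,\cM)-h^1(\cO_Z)$. (For $l'=0$ the source consists of the empty divisor.) By the theorem on fiber dimensions,
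\begin{equation}\label{eq:dim}
\dim\im c^{l'}(Z)=h^1(\cO_Z)-\min\{h^1(Z,\cM)\,:\,\cM\in\im c^{l'}(Z)\}.
\end{equation}

\subsection{} The next statement is \cite[Theorem 5.1.1]{NNO}, and it contains Theorem II. The class $l'$ is not assumed to carry a base point free bundle. To compensate for this, we multiply by $s$ at the beginning of the chain instead of at the end.

\begin{theorem}
For all $n\geq b(Z)$ one has $\dim\im c^{nl'}(Z)=h^1(\cO_Z)-h^1(\cO_{Z_0})$.
\end{theorem}

\begin{proof}
Any $\cM\in\im c^{nl'}(Z)$ has a regular section, which trivializes it on $Z_0$. Hence $h^1(Z,\cM)\geq h^1(\cO_{Z_0})$. By \eqref{eq:dim} it suffices to find one $\cM$ for which equality holds.

Taking $(l',E_v)$ transversal discs at general points of each $E_v$, we obtain divisors in $\eca^{l'}(Z)$ which avoid any given finite set. We choose such divisors $D_1,\ldots,D_n$ one after the other, and put $\cM_0=\cO_Z$ and $\cM_k=\cO_Z(D_1+\cdots+D_k)$. For $0<C\leq Z$, let $B_k(C)$ be the set of common zeros on $C$ of the sections in $V_C(\cM_k)$. We require that $D_k$ avoid each of the finitely many sets $B_{k-1}(C)$ which happens to be finite. Let $t_k$ be the canonical section of $\cO_Z(D_k)$.

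Suppose that $h^1(Z,\cM_n)\neq h^1(\cO_{Z_0})$. Lemma \ref{lem:adj} gives $C\not\leq Z_0$ and a regular $s\in V_C(\cM_n)$, hence injections
$$H^0(\cO_C)\xrightarrow{\ s\ }V_C(\cM_n)\xrightarrow{\ t_n\ }V_C(\cM_{n-1})\longrightarrow\cdots\xrightarrow{\ t_1\ }V_C(\cM_0)=H^0(\omega_C).$$
The space $V_C(\cM_{k-1})$ contains the regular section $t_k\cdots t_ns$. So $B_{k-1}(C)$ is finite, and $D_k$ avoids it. But $D_k$ meets $C$, because $C\not\leq Z_0$. Thus none of the maps $t_k$ is onto, and $n\leq-\chi(C)<b(Z)$, a contradiction.
\end{proof}

\section{The values of $h^1(\cO_{\tX}(-l))$}\label{s:values}

\subsection{Differential forms}
In this section all resolutions are good, and $g$ is the sum of the genera of the curves $E_v$. We use two classical facts \cite{GR,La72}. First, $H^1(\tX,\Omega^2_{\tX})=0$. Second, the space
$$W=H^0(\tX\setminus E,\Omega^2_{\tX})/H^0(\tX,\Omega^2_{\tX})$$
has dimension $p_g$, does not depend on the resolution, and consists of classes of meromorphic forms.

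For a set $S$ of exceptional curves, let $W_S\subset W$ be the subspace of classes with no pole along any curve of $S$. It does not change if we blow up a point and replace the curves of $S$ by their strict transforms. Suppose that $\cL\in\pic(\tX)$ is base point free and that $S$ is the set of curves on which it has positive degree. The two facts give $H^0(\omega_{Z_0})=W_S$ for $Z\gg0$. So Theorem \ref{th:main} yields
\begin{equation}\label{eq:WS}
h^1(\tX,\cL^n)=\dim W_S\quad\text{for } n\geq p_a.
\end{equation}

We also need a local computation. Let $E=\{x=0\}$ in coordinates $(x,y)$. Blow up $k\geq1$ times, each time at the point where the strict transform of $\{y=0\}$ meets the exceptional set. The last curve is $\{x=0\}$ in a chart $(x,y')$ with
\begin{equation}\label{eq:chart}
y=x^ky',\qquad dx\wedge dy=x^k\,dx\wedge dy'.
\end{equation}

\subsection{} We prove Theorem III in the wider range of \cite[Remark 3.3.4]{NNO}.

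\begin{lemma}\label{lem:S}
If $g\leq q\leq p_g$, then some resolution carries a set $S$ with $\dim W_S=q$.
\end{lemma}

\begin{proof}
We have $\dim W_\emptyset=p_g$. Given $S$ with $\dim W_S>g$, it suffices to create by blow ups a curve $F$ such that $W_{S\cup\{F\}}$ is a hyperplane of $W_S$. Let $m\geq1$ be the largest pole order of a form of $W_S$ along a component of $E$.

Suppose that $m\geq2$, and let $P$ be a general point of a component where this order is attained. Near $P$ the forms of $W_S$ are $h\,dx\wedge dy/x^m$ with $h$ holomorphic, and $h(P)$ is a non--zero linear functional on $W_S$. Apply \eqref{eq:chart} with $k=m-1$. A form has a pole along the last curve $F$ if and only if $h(P)\neq0$.

Suppose that $m=1$. A class in $W_S$ is then determined by its residues along the $E_v$, which are 1--forms with poles only at the nodes of $E$. As $\dim W_S>g$, some residue does have a pole, at a node $P$. Near $P$ we have $E=\{xy=0\}$, the forms are $h\,dx\wedge dy/(xy)$, and $h(P)$ is again a non--zero functional. Let $F$ be the curve obtained by blowing up $P$. The substitution $y=xy'$ shows that a form has a pole along $F$ if and only if $h(P)\neq0$.
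\end{proof}

\begin{theorem}
If $g\leq q\leq p_g$, then some resolution carries a cycle $l>0$ such that $\cO_{\tX}(-l)$ is base point free and $h^1(\cO_{\tX}(-l))=q$.
\end{theorem}

\begin{proof}
Take $S$ as in Lemma \ref{lem:S}, and a cycle $l_0>0$ with $\cO_{\tX}(-l_0)$ very ample relative to $\phi$. By Bertini's theorem, a general section $f$ has $\di(f)=l_0+D_0$, where $D_0$ meets every $E_v$ and cuts $E$ transversally at smooth points. Let $N\geq1$ bound the pole orders of all forms of $W$. At each point of $D_0\cap E$ which is not on a curve of $S$, apply \eqref{eq:chart} with $D_0=\{y=0\}$ and $k=N$. No form has a pole along the last curves so obtained.

Call the new resolution $\tX$ again, and write $\di(f)=l_1+D$, with $D$ the strict transform of $D_0$. The set $S_1$ of curves meeting $D$ consists of $S$ and these last curves. Hence $W_{S_1}=W_S$.

A multiple of $D$ is base point free, by the following standard argument (cf. \cite[Lemma 3.6]{O17}). Consider
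$$0\to\cO_{\tX}((j-1)D)\to\cO_{\tX}(jD)\to\cO_D(jD)\to0.$$
As $D$ is Stein, the maps $H^1(\cO_{\tX}((j-1)D))\to H^1(\cO_{\tX}(jD))$ are onto. These spaces are finite dimensional, so the maps are bijective for $j\gg0$. For such $j$ all sections of $\cO_D(jD)$ lift. Then $\cL=\cO_{\tX}(jD)\simeq\cO_{\tX}(-jl_1)$ has no base point on $D$, and it clearly has none elsewhere. It has positive degree exactly on the curves of $S_1$. By \eqref{eq:WS}, the cycle $l=(p_a+1)jl_1$ has the required properties.
\end{proof}

\end{document}
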